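\documentclass[a4paper]{amsart}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\DeclareMathOperator{\Lev}{Lev}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\otp}{otp}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{Which Kurepa Trees Can Be Sealed?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Giron and Hayut asked whether every Kurepa tree can be sealed by a forcing that preserves $\aleph_1$ and $\aleph_2$. We show that this is independent of $\ZFC$. Under $\CH$, every Kurepa tree can be sealed by a proper $\aleph_2$-c.c.\ forcing. Consistently, however, some Kurepa tree is not sealed in any outer model with the same $\aleph_1$ and $\aleph_2$. We also show that it is consistent that Kurepa trees exist and all of them are sealed, and that in $\ZFC$ every Kurepa tree can be sealed against forcing notions of size $\aleph_1$ without collapsing any cardinal.
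\end{abstract}
\maketitle

\section{Introduction}

A special Aronszajn tree cannot acquire a cofinal branch unless $\omega_1$ is collapsed. In 1970, Baumgartner, Malitz and Reinhardt \cite{BMR} proved that any Aronszajn tree can be made special by a c.c.c.\ forcing, and Baumgartner \cite{Baumgartner} later extended the method to trees with at most $\aleph_1$ branches. For Kurepa trees the corresponding notion is the following one, from \cite{HayutMuller,GironHayut}.

\begin{definition}
A Kurepa tree $T$ is \textbf{sealed} if no forcing notion that preserves $\omega_1$ and $\omega_2$ adds a new branch to $T$.
\end{definition}

Sealed trees were constructed by Po\'or and Shelah \cite{Poor} and by Hayut and M\"uller \cite{HayutMuller}. Kostana, Rinot and Shelah \cite{KRS} give a proof of the folklore fact that proper forcing adds no branch to the standard generic Kurepa tree. These results concern trees that are built for the purpose.

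Giron and Hayut \cite{GironHayut} considered an \emph{arbitrary} Kurepa tree $T$. Their main theorem gives a proper forcing that preserves $\aleph_1$ and $\aleph_2$ and makes $T$ non-distributive. In the extension, any ground model forcing that adds a branch to $T$ collapses $\omega_1$. Their theorem does not cover the forcing notions that are new in the extension, and they ask whether $T$ can be sealed completely \cite[Question 6.1]{GironHayut}. Here the sealing forcing should preserve $\aleph_1$ and $\aleph_2$, since otherwise one can collapse the set of branches and apply Baumgartner's theorem.

Our main result is that this question is independent of $\ZFC$. Its two halves are the following theorems.

\begin{main}\label{thm:unsealable}
If $\ZFC$ is consistent, then so is the existence of a Kurepa tree $T$ with the following property. In every outer model with the same $\omega_1$ and $\omega_2$, there is an $\aleph_2$-c.c.\ forcing of size at most $2^{\aleph_1}$ that preserves $\omega_1$ and its stationary subsets, and adds a new branch to $T$.
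\end{main}

\begin{main}\label{thm:seal}
Assume $\CH$ and let $T$ be a Kurepa tree. There is a proper $\aleph_2$-c.c.\ forcing of size $\aleph_2$ that seals $T$. Moreover, $T$ has no new branch in any outer model of the extension with the same $\omega_1$ and $\omega_2$.
\end{main}

Giron and Hayut also ask whether an iteration of their forcing can give a model with Kurepa trees in which no forcing of size $\aleph_1$ adds a branch to any of them while preserving $\aleph_1$ \cite[Question 6.2]{GironHayut}. Iterating the forcing of Theorem \ref{thm:seal} instead, we obtain such a model, with no restriction on the size.

\begin{main}\label{thm:all}
If $\ZFC$ is consistent, then it is consistent that there are Kurepa trees and every Kurepa tree is sealed.
\end{main}

By Theorem \ref{thm:unsealable}, the hypothesis $\CH$ cannot be dropped from Theorem \ref{thm:seal}. Without it we still get the following strengthening of the main theorem of \cite{GironHayut}.

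\begin{main}\label{thm:zfc}
For every Kurepa tree $T$ there is a proper $\aleph_2$-c.c.\ forcing $\mathbb S$ such that:
\begin{enumerate}
\item in $V^{\mathbb S}$, every forcing of size at most $\aleph_1$ that adds a new branch to $T$ collapses $\omega_1$;
\item if $\mathbb Q\in V$ adds a new branch to $T$, then $\mathbb S\times\mathbb Q$ collapses $\omega_1$.
\end{enumerate}
\end{main}

Clause (2) is the conclusion of Giron and Hayut, now with all cardinals preserved. Clause (1) applies to $T$ itself, and also to forcing notions that are not in $V$. By Theorem \ref{thm:unsealable}, the bound $\aleph_1$ in it cannot be raised to $2^{\aleph_1}$.

Section \ref{sec:prelim} collects the known results that we use. Theorem \ref{thm:unsealable} is proved in Section \ref{sec:unsealable}, Theorems \ref{thm:seal} and \ref{thm:all} in Section \ref{sec:seal}, and Theorem \ref{thm:zfc} in Section \ref{sec:zfc}. These three sections are independent of each other. Two problems are left for Section \ref{sec:open}.

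\section{Preliminaries}\label{sec:prelim}

An \emph{$\omega_1$-tree} is a tree of height $\omega_1$ with countable levels. Up to isomorphism, its nodes may be taken to be hereditarily countable. A \emph{branch} of $T$ is a chain that meets every level, and $[T]$ is the set of branches. As in \cite{GironHayut}, a \emph{Kurepa tree} is an $\omega_1$-tree with exactly $\aleph_2$ branches. By a theorem of Solovay there is one in $L$ (see \cite{JechTrees}).

We write $\Lev(t)$ for the level of a node $t$, and $b(\gamma)$ for the node of level $\gamma$ on a branch $b$. If $x$ is a branch, or a node of level at least $\delta$, then $x\res\delta$ is the set of nodes of level less than $\delta$ on or below $x$. For $C\subseteq\omega_1$, the set of nodes with level in $C$ is $T\res C$. The $n$-tuples of nodes of a common level form an $\omega_1$-tree $T^n$, whose branches are the $n$-tuples of branches of $T$.

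An \emph{outer model} is a transitive model of $\ZFC$ that contains the given model and has the same ordinals. The reader may restrict attention to generic extensions.

\begin{theorem}[Baumgartner, Malitz and Reinhardt \cite{BMR}]\label{thm:bmr}
Let $A$ be a tree with no uncountable chain. The poset of finite partial functions from $A$ to $\omega$ that are injective on chains is c.c.c. It adds a function from $A$ to $\omega$ that is injective on chains.
\end{theorem}

\begin{theorem}[Silver \cite{Silver}]\label{thm:silver}
A $\sigma$-closed forcing adds no branch to an $\omega_1$-tree.
\end{theorem}

\subsection{Properness and side conditions}
For a countable elementary submodel $N$ of some $H(\theta)$, $\theta\geq\omega_2$, let $\delta_N=N\cap\omega_1$. The next lemma is immediate from elementarity, and we use it without mention.

\begin{lemma}
If $T\in N$ is an $\omega_1$-tree, then $T\cap N$ consists of the nodes of level less than $\delta_N$. Distinct $b,c\in[T]\cap N$ satisfy $b\res\delta_N\neq c\res\delta_N$, and hence $b(\gamma)\neq c(\gamma)$ for all $\gamma\geq\delta_N$.
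\end{lemma}

Two of our posets use models as side conditions, a method due to Todor\v{c}evi\'c \cite{Todorcevic}. Our side conditions are arbitrary finite sets of countable models, with no requirement on how the models are related. A Kurepa tree in the ground model makes such requirements unnecessary.

For the iteration we use Shelah's \emph{$\aleph_2$-properness isomorphism condition}, or $\aleph_2$-p.i.c.\ \cite[Chapter VIII, \S2]{Shelah}. It requires the following of a poset $\mathbb P$, for certain pairs of countable $N_0,N_1\prec H(\theta)$ that contain $\mathbb P$ and have an isomorphism $\pi\colon N_0\to N_1$ fixing $N_0\cap N_1$ pointwise. Every $p\in\mathbb P\cap N_0$ has an $N_0$-generic extension that forces $r\in\dot G\leftrightarrow\pi(r)\in\dot G$ for all $r\in\mathbb P\cap N_0$. We will verify this for all such pairs.

\begin{theorem}[Shelah {\cite[Chapter VIII, \S2]{Shelah}}]\label{thm:pic}
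Assume $\CH$. Every proper forcing of size at most $\aleph_1$ has the $\aleph_2$-p.i.c. A countable support iteration of length $\alpha\leq\omega_2$ of forcings with the $\aleph_2$-p.i.c.\ is proper and $\aleph_2$-c.c., and if $\alpha<\omega_2$ then it forces $\CH$.
\end{theorem}

\section{A Kurepa Tree That Cannot Be Sealed}\label{sec:unsealable}

In this section we prove Theorem \ref{thm:unsealable}. In the first part we force a tree with branches $x_\alpha$, for $\alpha<\omega_2$, together with auxiliary branches that follow the $x_\alpha$ up to high levels. In the second part we use the auxiliary branches to show that a certain algebra of sets of branches is $\aleph_2$-c.c.\ in every suitable outer model. This algebra adds the new branch.

\subsection{Forcing the tree}
Adding a Kurepa tree by finite conditions goes back to Jensen; see \cite{JensenSchlechta,Velickovic}. The additional ingredient here is clause $(*)$ of Definition \ref{def:P}.

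Assume that $\CH$ and $2^{\aleph_1}=\aleph_2$ hold and that $K$ is a Kurepa tree. For example, work in $L$. Let $S=\{\beta<\omega_2\mid\operatorname{cf}\beta=\omega_1\}$. For $\beta\in S$ fix a cofinal $C_\beta\subseteq\beta$ of order type $\omega_1$, and put
\[e(\alpha,\beta)=\otp(C_\beta\cap\alpha)\qquad(\alpha<\beta).\]
The function $e(\cdot,\beta)$ is weakly increasing and unbounded in $\omega_1$. Let $X$ be the disjoint union $\omega_2\cup(S\times\omega_1)$, and fix distinct branches $k_u\in[K]$ for $u\in X$. Let $\mathcal C$ be the set of countable elementary submodels of $H(\omega_2)$, expanded by $K$, $\langle C_\beta\rangle$ and $\langle k_u\rangle$.

\begin{definition}
A \emph{meet function} on a set $a$ is a symmetric map $\Delta\colon a\times a\to\omega_1+1$ such that $\Delta(u,v)=\omega_1$ iff $u=v$, and the relation $\Delta(u,v)\geq\gamma$ is an equivalence relation for every $\gamma$.
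\end{definition}

\begin{lemma}\label{lem:amalgam}
Let $\Delta_0,\Delta_1$ be meet functions on finite sets $a_0,a_1$ that agree on $R=a_0\cap a_1$. They extend to a meet function $\Delta$ on $a_0\cup a_1$, given for $u\in a_0\setminus R$ and $v\in a_1\setminus R$ by
\[\Delta(u,v)=\max\big\{\min\{\Delta_0(u,w),\Delta_1(w,v)\}\mid w\in R\big\},\qquad\max\emptyset=0.\]
\end{lemma}
\begin{proof}
Let $\gamma>0$. The equivalence relations $\Delta_0\geq\gamma$ and $\Delta_1\geq\gamma$ agree on $R$, so each class of one meets at most one class of the other. Merging the classes that meet gives exactly the relation $\Delta\geq\gamma$.
\end{proof}

We call $\Delta$ the \emph{amalgam}. As a special case, a new point $z$ can be \emph{attached to $u$ at height $\gamma<\omega_1$}, by setting $\Delta(z,v)=\min\{\gamma,\Delta(u,v)\}$ for all old $v$.

\begin{definition}\label{def:P}
A condition in $\mathbb P$ is a tuple $p=\langle a_p,\Delta_p,d_p,\cN_p\rangle$, where $a_p\subseteq X$, $d_p\subseteq S$ and $\cN_p\subseteq\mathcal C$ are finite, $\Delta_p$ is a meet function on $a_p$, and
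\[\Delta_p(u,v)<\delta_N\quad\text{for all $N\in\cN_p$ and all distinct }u,v\in a_p\cap N.\]
We let $q\leq p$ if each coordinate of $q$ contains that of $p$, and
\begin{itemize}
\item[$(*)$] for all $\beta\in d_p$, $N\in\cN_p$ and $\alpha\in(a_q\setminus a_p)\cap N\cap\beta$, there is $i<\delta_N$ such that $(\beta,i)\in a_q$ and $\Delta_q(\alpha,(\beta,i))\geq e(\alpha,\beta)$.
\end{itemize}
\end{definition}

This relation is transitive. The next lemma is our means of satisfying $(*)$.

\begin{lemma}\label{lem:guards}
Let $p\in\mathbb P$, let $\lambda<\omega_1$ be a limit ordinal, and let $I\subseteq a_p\cap\omega_2$. Suppose that $\Delta_p(\alpha,v)<\lambda$ for all $\alpha\in I$ and $v\in a_p\setminus\{\alpha\}$. Then we can add points of $S\times\omega_1$ to $p$ and obtain a condition $p'$ with the following property. For all $\alpha\in I$ and $\beta\in d_p$ with $\alpha<\beta$, there is $i<\lambda$ with $\Delta_{p'}(\alpha,(\beta,i))=e(\alpha,\beta)$.
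\end{lemma}
\begin{proof}
For each such pair $(\alpha,\beta)$ in turn, choose $i<\lambda$ such that $(\beta,i)$ has not been used yet and $i>\delta_N$ for all $N\in\cN_p$ with $\delta_N<\lambda$. Attach $(\beta,i)$ to $\alpha$ at height $e(\alpha,\beta)$.

To see that the result is a condition, let $z=(\beta,i)$ be a new point, attached to $\alpha$, and let $z,v\in N\in\cN_p$ be distinct. Then $\beta\in N$, and $\delta_N\geq\lambda$ by the choice of $i$. There are three cases.
\begin{itemize}
\item If $v=\alpha$, then $\Delta(z,v)=e(\alpha,\beta)\in N$.
\item If $v=(\beta',i')$ is also attached to $\alpha$, then $\beta'\in N$ and $\beta'\neq\beta$. By symmetry assume $\beta<\beta'$. Then $\Delta(z,v)\leq e(\alpha,\beta')\leq e(\beta,\beta')\in N$.
\item Otherwise $\Delta(z,v)\leq\Delta_p(\alpha,v')<\lambda$, where $v'$ is $v$ itself if $v\in a_p$, and the ordinal to which $v$ is attached if not.
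\end{itemize}
In each case $\Delta(z,v)<\delta_N$.
\end{proof}

\begin{lemma}
$\mathbb P$ is proper.
\end{lemma}
\begin{proof}
Let $M\prec H(\theta)$ be countable and contain all the objects above, and let $p\in\mathbb P\cap M$. Adding $M\cap H(\omega_2)$ to $\cN_p$ gives a condition $p^*\leq p$. Let $D\in M$ be dense open and let $q\leq p^*$ belong to $D$. We find $r\in D\cap M$ compatible with $q$.

Let $R=a_q\cap M$. The restriction of $\Delta_q$ to $R$ belongs to $M$, because $M\cap H(\omega_2)\in\cN_q$. Call $N\in\cN_q$ \emph{low} if $\delta_N<\delta_M$, and fix $\sigma<\delta_M$ above $\delta_N$ for all low $N$. Put
\begin{align*}
Z&=\{k_u(\sigma)\mid u\in a_q\setminus R\},\\
E&=\{u\in X\cap M\mid k_u(\sigma)\in Z\text{ and $u$ belongs to a low model}\}.
\end{align*}
The map $u\mapsto k_u(\sigma)$ is injective on each low model, so $E$ is finite. Thus $Z,E\in M$. Consider the following properties of a condition $r\in D$:
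\begin{itemize}
\item $R\subseteq a_r$, and $\Delta_r$ agrees with $\Delta_q$ on $R$;
\item every $u\in a_r\setminus R$ satisfies $k_u(\sigma)\in Z$ and $u\notin E$.
\end{itemize}
They hold for $q$, so they hold for some $r\in M$. Then $a_r\cap a_q=R$, and no point of $a_r\setminus R$ belongs to a low model.

Let $s=\langle a_q\cup a_r,\Delta,d_q\cup d_r,\cN_q\cup\cN_r\rangle$, where $\Delta$ is the amalgam. Since $r\in M$, Lemma \ref{lem:amalgam} gives
\begin{equation}\label{eq:low}
\Delta(u,v)<\delta_M\quad\text{for all }u\in a_r\setminus R\text{ and }v\neq u.
\end{equation}
A model in $\cN_r$ is a subset of $M$, so it meets $a_s$ only inside $a_r$. A low model meets $a_s$ only inside $a_q$. The remaining models have $\delta_N\geq\delta_M$, and for them \eqref{eq:low} takes care of the pairs not contained in $a_q$. So $s$ is a condition.

By \eqref{eq:low} we may apply Lemma \ref{lem:guards} to $s$, with $\lambda=\delta_M$ and $I=(a_r\setminus R)\cap\omega_2$. Let $s'$ be the result. An ordinal in $a_{s'}\setminus a_q$ belongs to $I$, and any $N\in\cN_q$ that contains it has $\delta_N\geq\delta_M$. Hence $s'\leq q$. An ordinal in $a_{s'}\setminus a_r$ lies outside $M$, so it belongs to no model in $\cN_r$. Hence $s'\leq r$.
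\end{proof}

\begin{lemma}
$\mathbb P$ is $\aleph_2$-c.c.
\end{lemma}
\begin{proof}
Let $\langle p_\xi\mid\xi<\omega_2\rangle$ be conditions. By $\CH$ we may assume that the countable sets $a_{p_\xi}\cup(X\cap\bigcup\cN_{p_\xi})$ form a $\Delta$-system with root $R$. We may also assume that $a_{p_\xi}\cap R$, and the restriction of $\Delta_{p_\xi}$ to it, do not depend on $\xi$. For $\xi\neq\eta$, no model of $p_\xi$ contains a point of $a_{p_\eta}\setminus a_{p_\xi}$. So amalgamating the meet functions and taking unions in the other coordinates gives a common extension of $p_\xi$ and $p_\eta$.
\end{proof}

Let $G\subseteq\mathbb P$ be generic, and let $\cN=\bigcup_{p\in G}\cN_p$.

\begin{lemma}\label{lem:tree}
In $V[G]$ there are a Kurepa tree $T$ and distinct branches $x_u\in[T]$, for $u\in X$, such that:
\begin{enumerate}
\item every countable subset of $\omega_2$ from $V$ is contained in a member of $\cN$;
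\item if $N\in\cN$ and $\beta\in S$, then for all but finitely many $\alpha\in N\cap\beta$ there is $i<\delta_N$ such that $x_\alpha(\gamma)=x_{(\beta,i)}(\gamma)$ for all $\gamma\leq e(\alpha,\beta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may add to a condition $p$ any $\beta\in S$, and any $N\in\mathcal C$ with $\delta_N$ above the countable values of $\Delta_p$. This gives (1). We may also add any $u\in X\setminus a_p$, by setting $\Delta(u,v)=0$ for $v\in a_p$. If $u$ is an ordinal, we then apply Lemma \ref{lem:guards} with $I=\{u\}$ and $\lambda=\omega$ to get $(*)$. So $\Delta=\bigcup_{p\in G}\Delta_p$ is a meet function on $X$.

Let $x_u(\gamma)=(\gamma,\{v\mid\Delta(u,v)\geq\gamma\})$. Let $T$ consist of these pairs for $u\in X$ and $\gamma<\omega_1$, ordered by $x_u(\gamma)<x_u(\gamma')$ for $\gamma<\gamma'$. Then $T$ is a tree, the $x_u$ are distinct branches, and $x_u(\gamma)=x_v(\gamma)$ iff $\gamma\leq\Delta(u,v)$.

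Given $u\in a_p$ and $\gamma<\omega_1$, we can extend $p$ by attaching an unused point $z=(\omega_1,\gamma+n)$, $n<\omega$, to $u$ at height $\gamma$. Indeed, every $N$ that contains $z$ has $\delta_N>\gamma$. Therefore each node of level $\gamma$ lies on one of the branches $x_{(\omega_1,\gamma+n)}$, and the levels of $T$ are countable. Since $\mathbb P$ is $\aleph_2$-c.c.\ of size $\aleph_2$, we have $2^{\aleph_1}=\aleph_2$ in $V[G]$. So $T$ is a Kurepa tree.

For (2), take $p\in G$ with $N\in\cN_p$ and $\beta\in d_p$. By $(*)$, all exceptions belong to $a_p$.
\end{proof}

\subsection{Adding a branch in an outer model}
From now on we work in an arbitrary outer model $W$ of $V[G]$ with the same $\omega_1$ and $\omega_2$. In $W$, the set $S$ still consists of the ordinals below $\omega_2$ of cofinality $\omega_1$, so it is stationary. A countable subset of $\omega_2$ is bounded by some ordinal, which is a union of an increasing $\omega_1$-sequence of countable sets in $V$. So every countable subset of $\omega_2$ in $W$ is contained in a member of $\cN$.

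\begin{definition}
A set $A\subseteq T$ \emph{decides} $B\subseteq X$ if for every $u\in X$ there are club many $\gamma<\omega_1$ such that
\[u\in B\iff x_u(\gamma)\in A.\]
We call $B$ \emph{measurable} if some $A$ decides it, and \emph{positive} if $|B\cap\omega_2|=\aleph_2$. Let $\mathbb B$ be the set of positive measurable sets, ordered by inclusion.
\end{definition}

A set $A$ decides at most one $B$, so $|\mathbb B|\leq2^{\aleph_1}$. For $t\in T$ the set $X_t=\{u\mid t\in x_u\}$ is measurable, and complements of measurable sets are measurable. If $A_j$ decides $B_j$ for $j<\omega_1$, then
\[\{t\in T\mid t\in A_j\text{ for some }j<\Lev(t)\}\]
decides $\bigcup_jB_j$, as one sees by taking a diagonal intersection of clubs. So the measurable sets are closed under unions and intersections of size $\aleph_1$. Two conditions are compatible iff their intersection is positive.

\begin{lemma}\label{lem:meets}
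For every $B\in\mathbb B$ there is $\lambda<\omega_1$ such that
\[J=\{\beta\in S\mid B\cap(\{\beta\}\times\lambda)=\emptyset\}\]
is non-stationary.
\end{lemma}
\begin{proof}
For each $\eta<\omega_2$ choose $N_\eta\in\cN$ that contains infinitely many ordinals from $B\setminus\eta$. There is $\lambda$ such that $\delta_{N_\eta}=\lambda$ for unboundedly many $\eta$. Replacing each $N_\eta$ by a model with a larger index, we may assume this for all $\eta$.

Suppose that $J$ is stationary, and let $A$ decide $B$. For each $\beta\in J$ there is $\gamma<\omega_1$ such that
\begin{equation}\label{eq:decide}
u\in B\iff x_u(\gamma)\in A\qquad\text{for all }u\in(\{\beta\}\times\lambda)\cup(N_\beta\cap\omega_2),
\end{equation}
since only countably many clubs are involved. A single $\gamma$ works for all $\beta$ in a stationary set $J'\subseteq J$. Choose $\beta\in J'$ which is a limit of points of $J'$ and satisfies $N_\eta\cap\omega_2\subseteq\beta$ for all $\eta<\beta$. Then choose $\eta\in J'\cap\beta$ with $e(\eta,\beta)\geq\gamma$.

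There are infinitely many $\alpha\in B\cap N_\eta$ with $\eta\leq\alpha<\beta$, and they all satisfy $e(\alpha,\beta)\geq\gamma$. By Lemma \ref{lem:tree}(2), for one of them there is $i<\lambda$ with $x_\alpha(\gamma)=x_{(\beta,i)}(\gamma)$. This node belongs to $A$, by \eqref{eq:decide} for $\eta$. Hence $(\beta,i)\in B$, by \eqref{eq:decide} for $\beta$. This contradicts $\beta\in J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unsealable}]
We show that $\mathbb B$ is as required.

\emph{The chain condition.} Suppose that $\langle B_\zeta\mid\zeta<\omega_2\rangle$ is an antichain. The sets $B_\zeta\setminus\bigcup_{\eta<\zeta}B_\eta$ are measurable and positive, so we may assume that the $B_\zeta$ are pairwise disjoint. For some $\aleph_1$ of them, Lemma \ref{lem:meets} gives the same $\lambda$. A union of $\aleph_1$ non-stationary sets does not cover $S$. So for some $\beta\in S$ the countable set $\{\beta\}\times\lambda$ meets $\aleph_1$ pairwise disjoint sets, which is absurd.

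\emph{Preservation of $\omega_1$ and of its stationary subsets.} Let $B$ force that $\dot f\colon\check\omega_1\to\check\omega_1$, and let $\Sigma\subseteq\omega_1\setminus\omega$ be stationary. It suffices to find $\nu\in\Sigma$ and an extension of $B$ forcing $\dot f[\nu]\subseteq\nu$.

For $\xi<\omega_1$ fix a maximal antichain below $B$ of conditions that decide $\dot f(\xi)$. It has size at most $\aleph_1$. Let $B_{\xi,\nu}$ be the union of those members that force $\dot f(\xi)<\nu$. This set is measurable. Every condition contained in it is compatible with one of those members, and therefore $B_{\xi,\nu}$ forces $\dot f(\xi)<\nu$ if it is positive. By maximality, $B\setminus\bigcup_\nu B_{\xi,\nu}$ is not positive. So $\aleph_2$ ordinals $\alpha$ belong to $\bigcap_\xi\bigcup_\nu B_{\xi,\nu}$. Each such $\alpha$ belongs to $\bigcap_{\xi<\nu}B_{\xi,\nu}$ for club many $\nu$, and hence for some $\nu\in\Sigma$. Thus $\bigcap_{\xi<\nu}B_{\xi,\nu}$ is positive for some $\nu\in\Sigma$, and it is the desired extension.

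\emph{The new branch.} For each $\gamma$, the sets $X_t$ with $\Lev(t)=\gamma$ partition $X$ into countably many pieces. So a generic filter $H$ determines a branch $c=\{t\mid X_t\in H\}$. If $b\in[T]^W$, then the sets $X_t$ with $t\notin b$ cover all of $X$ except at most one point. There are only $\aleph_1$ of them, so every condition is compatible with one of them. Hence $c\neq b$.
\end{proof}

\section{The Sealing Poset}\label{sec:seal}

We now assume $\CH$ and prove Theorem \ref{thm:seal}. The plan is to code into the nodes of $T^2$ a witness to the fact that each branch has at most $\aleph_1$ predecessors in a fixed well-ordering of $[T]$. After specializing a suitable subset of $T^3$, the code applies to branches from outer models as well. A new branch is then forced to lie above $\aleph_2$ old ones, and this collapses $\omega_2$.

\subsection{Coding a colouring of the branches}
The first step is a variant of the almost disjoint coding of Jensen and Solovay \cite{JensenSolovay}, in which the set of coding levels is also generic.

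\begin{definition}
Let $U$ be an $\omega_1$-tree and $h\colon[U]\to\omega_1$. A condition in $\mathbb Q(U,h)$ is a triple $p=\langle c_p,g_p,B_p\rangle$, where $c_p\subseteq\omega_1$ and $B_p\subseteq[U]$ are countable and $g_p\colon U\res c_p\to\omega_1$. We let $q\leq p$ if $c_q$ end-extends $c_p$, $g_q\supseteq g_p$, $B_q\supseteq B_p$, and
\[g_q(b(\delta))=h(b)\quad\text{for all }b\in B_p\text{ and }\delta\in c_q\setminus c_p.\]
\end{definition}

\begin{lemma}\label{lem:coding}
Assume $\CH$. Then $\mathbb Q(U,h)$ is $\sigma$-closed and $\aleph_2$-c.c., and has the $\aleph_2$-p.i.c. It adds an unbounded $C\subseteq\omega_1$ and a function $g\colon U\res C\to\omega_1$ such that for every $b\in[U]$ we have $g(b(\delta))=h(b)$ for all sufficiently large $\delta\in C$.
\end{lemma}
\begin{proof}
The coordinatewise union of a decreasing $\omega$-sequence is a lower bound for it. Conditions with the same first two coordinates are compatible, and by $\CH$ there are only $\aleph_1$ possibilities for these coordinates.

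Any branch may be added to $B_p$. At all sufficiently high levels $\delta$ the members of $B_p$ pass through distinct nodes, so $\delta$ may be added to $c_p$. Hence the unions $C$ and $g$ of the first two coordinates of the generic filter are as required.

For the $\aleph_2$-p.i.c., let $\pi\colon N_0\to N_1$ and $p\in N_0$ be given. Take a decreasing sequence $\langle p_n\mid n<\omega\rangle$ of conditions in $N_0$ below $p$ that meets every dense set in $N_0$. Then $\langle\pi(p_n)\mid n<\omega\rangle$ is such a sequence for $N_1$. As $\pi$ fixes hereditarily countable sets, $p_n$ and $\pi(p_n)$ have the same first two coordinates. Therefore
\[q=\Big\langle\bigcup_nc_{p_n},\ \bigcup_ng_{p_n},\ \bigcup_n(B_{p_n}\cup B_{\pi(p_n)})\Big\rangle\]
lies below every $p_n$ and every $\pi(p_n)$. It is $N_0$-generic, and it forces that $\dot G\cap N_0$ and $\dot G\cap N_1$ are generated by the two sequences.
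\end{proof}

\subsection{Sealing one tree}
\begin{proof}[Proof of Theorem \ref{thm:seal}]
Let $\langle b_\alpha\mid\alpha<\omega_2\rangle$ enumerate $[T]$ without repetitions. For $\beta<\omega_2$ fix an injection $e_\beta\colon\beta+1\to\omega_1\setminus\{0\}$, which is onto when $\beta\geq\omega_1$. Define $h\colon[T^2]\to\omega_1$ by
\[h(b_\alpha,b_\beta)=\begin{cases}e_\beta(\alpha)&\text{if }\alpha\leq\beta,\\0&\text{otherwise.}\end{cases}\]
For all branches $a,b,c$ of $T$:
\begin{itemize}
\item[(i)] $h(a,b)\neq0$ or $h(b,a)\neq0$;
\item[(ii)] if $h(a,c)=h(b,c)\neq0$, then $a=b$.
\end{itemize}

Force with $\mathbb Q(T^2,h)$, and let $C$ and $g$ be as in Lemma \ref{lem:coding}. By Theorem \ref{thm:silver}, no branch is added to $T$. In the extension, let $A$ be the set of triples $(x,y,z)\in T^3$, of any level $\delta\in C$, for which at least one of the following holds.
\begin{itemize}
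\item[(a)] For every $\gamma\in C\cap\delta$ there is $(x',y')<(x,y)$, with level in $C\cap[\gamma,\delta)$, such that $g(x',y')\neq g(x,y)$.
\item[(b)] $g(x,y)=g(y,x)=0$.
\item[(c)] $x\neq y$ and $g(x,z)=g(y,z)\neq0$.
\end{itemize}
Along any branch of $T^2$, the function $g$ is eventually constant with the value given by $h$. Together with (i) and (ii), this shows that every branch of $T^3$ meets $A$ in a countable set. So $A$, with the order inherited from $T^3$, is a tree of size at most $\aleph_1$ with no uncountable chain. Let $\mathbb A$ be the c.c.c.\ poset that Theorem \ref{thm:bmr} gives for $A$. The sealing poset is
\[\mathbb Q(T^2,h)*\dot{\mathbb A}.\]
It is proper and $\aleph_2$-c.c., and by $\CH$ it has a dense subset of size $\aleph_2$.

Let $W$ be an outer model of the resulting extension, with the same $\omega_1$ and $\omega_2$. Since $A$ is a countable union of antichains, every branch of $T^3$ in $W$ meets $A$ in a countable set.

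\begin{claim}
For all $a,b\in[T]^W$, the value $g(a(\delta),b(\delta))$ is the same for all sufficiently large $\delta\in C$.
\end{claim}
\begin{proof}
Choose $\gamma\in C$ such that the branch $(a,b,b)$ avoids $A$ above level $\gamma$. We show by induction that the value at every $\delta\in C$ above $\gamma$ equals the value at $\gamma$. Clause (a) fails at $\delta$, so the value at $\delta$ equals the value on a non-empty final segment of $C\cap\delta$. This segment contains a point $\geq\gamma$, and the induction hypothesis applies to it.
\end{proof}

Let $h^*(a,b)$ be this eventual value. Then $h^*$ extends $h$. It satisfies (i) and (ii) for all branches in $W$, since a counterexample would give a branch of $T^3$ that meets $A$ on a final segment of $C$, by (b) or (c).

Suppose that $c\in[T]^W$ is not in $V$, and let $\omega_1\leq\beta<\omega_2$. If $h^*(c,b_\beta)\neq0$, then $h^*(c,b_\beta)=h(b_\alpha,b_\beta)$ for some $\alpha$, because $e_\beta$ is onto. Then $c=b_\alpha$ by (ii), which is false. So $h^*(c,b_\beta)=0$, and $h^*(b_\beta,c)\neq0$ by (i). Now (ii) shows that
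\[\beta\mapsto h^*(b_\beta,c)\]
is an injection of $\omega_2\setminus\omega_1$ into $\omega_1$ that belongs to $W$. This contradicts the preservation of $\omega_2$. Hence $[T]^W=[T]^V$.
\end{proof}

\subsection{A model in which every Kurepa tree is sealed}
\begin{proof}[Proof of Theorem \ref{thm:all}]
Start with a model of $\mathrm{GCH}$ that has a Kurepa tree $K$. We define a countable support iteration $\langle\mathbb P_\alpha\mid\alpha\leq\omega_2\rangle$. At an even stage $\alpha$, a bookkeeping function provides a $\mathbb P_\alpha$-name for an $\omega_1$-tree $T$. At stages $\alpha$ and $\alpha+1$ we force with the two steps of the sealing poset for the disjoint union $T\sqcup K$.

We check by induction that this makes sense. By Lemma \ref{lem:coding} and Theorem \ref{thm:pic}, each iterand has the $\aleph_2$-p.i.c. So each $\mathbb P_\alpha$ is proper and $\aleph_2$-c.c., and it forces $\CH$ if $\alpha<\omega_2$. The iterands have size at most $\aleph_2$, and $\aleph_2^{\aleph_1}=\aleph_2$ in the ground model. By the usual count of nice names, $\mathbb P_\alpha$ has a dense subset of size at most $\aleph_2$ and forces $2^{\aleph_1}=\aleph_2$. In particular $T\sqcup K$ is a Kurepa tree at stage $\alpha$, and Theorem \ref{thm:seal} applies to it.

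By the chain condition, every $\omega_1$-tree of the final model appears, up to isomorphism, at an intermediate stage. So we can arrange that each is treated at some stage $\alpha$. A generic extension of the final model that preserves $\omega_1$ and $\omega_2$ is an outer model of $V^{\mathbb P_{\alpha+2}}$ with the same $\omega_1$ and $\omega_2$. By Theorem \ref{thm:seal} it contains no new branch of the tree. Finally, $K$ is still a Kurepa tree in the final model.
\end{proof}

\section{Sealing Against Small Forcing Notions}\label{sec:zfc}

In this section we prove Theorem \ref{thm:zfc}, with no assumption on cardinal arithmetic. Giron and Hayut \cite{GironHayut} add a monotone function from $T$ to $\omega$, which amounts to covering $T$ by countably many downward closed sets. We add $\aleph_2$ such covers at once. Requirement (2) of Definition \ref{def:S} adapts their closure under branches, and Claim \ref{claim:bmr} is the ultrafilter argument of \cite{BMR}.

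\subsection{The poset}
Adding a new chain of type $\omega_1$ above every node keeps the levels countable, and a new branch of $T$ is a new branch of the larger tree. So we may assume that every node of $T$ lies on a branch. Fix distinct branches $\langle k_\zeta\mid\zeta<\omega_2\rangle$. In this section, $\mathcal C$ is the set of countable elementary submodels of $H(\omega_2)$, expanded by $T$ and $\langle k_\zeta\rangle$.

For $N\in\mathcal C$, a set $Y\subseteq[T]$ is \emph{$N$-closed} if $c\in Y$ whenever $c\in[T]\cap N$ and $c\res\delta_N=b\res\delta_N$ for some $b\in Y$.

\begin{lemma}\label{lem:closure}
Let $P\subseteq[T]$ and $\cN\subseteq\mathcal C$ be finite. The least set $P^*\supseteq P$ that is $N$-closed for all $N\in\cN$ is finite.
\end{lemma}
\begin{proof}
We show by induction on $\delta_N$ that $P^*\cap N$ is finite for $N\in\cN$. Each $c\in P^*\cap N$ is the last term of a sequence $c_0,\dots,c_m$, where $c_0\in P$, and for $i>0$ we have $c_i\in N_i\in\cN$ and $c_i\res\delta_{N_i}=c_{i-1}\res\delta_{N_i}$. Let $i$ be the last index such that $i=0$ or $\delta_{N_i}<\delta_N$. Then $c\res\delta_N=c_i\res\delta_N$. By the induction hypothesis there are finitely many possibilities for $c_i$, and $c\in N$ is determined by $c\res\delta_N$.
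\end{proof}

\begin{definition}\label{def:S}
A condition in $\mathbb S$ is a triple $p=\langle p^+,p^-,\cN_p\rangle$ of finite sets
\[p^+\subseteq\omega_2\times\omega\times[T],\qquad p^-\subseteq\omega_2\times\omega\times T,\qquad\cN_p\subseteq\mathcal C.\]
Writing $p^+(\zeta,n)$ and $p^-(\zeta,n)$ for the sections, we require for all $\zeta$ and $n$:
\begin{enumerate}
\item no node in $p^-(\zeta,n)$ lies on a branch in $p^+(\zeta,n)$;
\item $p^+(\zeta,n)$ is $N$-closed for every $N\in\cN_p$ with $\zeta\in N$.
\end{enumerate}
The order is coordinatewise reverse inclusion. The set of $\zeta$ that occur in $p^+\cup p^-$ is denoted by $\supp(p)$.
\end{definition}

\begin{lemma}\label{lem:cc}
Let $I\subseteq\omega_2$ have size $\aleph_2$, and let $q_\zeta\in\mathbb S$ for $\zeta\in I$. There are distinct $\zeta,\eta\in I$ such that the coordinatewise union of $q_\zeta$ and $q_\eta$ is a condition, and $\zeta\notin\supp(q_\eta)\cup\bigcup\cN_{q_\eta}$. In particular, $\mathbb S$ is $\aleph_2$-c.c.
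\end{lemma}
\begin{proof}
Let $Z_\zeta=\supp(q_\zeta)\cup\{\zeta\}$. Shrinking $I$, we may assume that:
\begin{itemize}
\item the $Z_\zeta$ form a $\Delta$-system whose root $Z$ is disjoint from $I$;
\item a single $\gamma<\omega_1$ exceeds the levels of all nodes in the $q_\zeta^-$ and all $\delta_N$ for $N\in\cN_{q_\zeta}$;
\item for $\xi\in Z$ and $n<\omega$, the set $\{b(\gamma)\mid b\in q_\zeta^+(\xi,n)\}$ does not depend on $\zeta$.
\end{itemize}
Fix $J\subseteq I$ of size $\aleph_1$. The models of the $q_\zeta$, $\zeta\in J$, cover only $\aleph_1$ ordinals. So there is $\eta\in I\setminus J$ such that $Z_\eta\setminus Z$ is disjoint from all of them. The models of $q_\eta$ cover a countable set, so there is $\zeta\in J$ such that $Z_\zeta\setminus Z$ is disjoint from them.

At a coordinate in $Z_\zeta\setminus Z$ or $Z_\eta\setminus Z$, only one of the two conditions imposes any requirement. At a coordinate in $Z$, each branch in a section of one condition agrees up to level $\gamma$ with a branch in the same section of the other. So the union satisfies (1) and (2). Finally, $\zeta\in Z_\zeta\setminus Z$.
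\end{proof}

\begin{lemma}
$\mathbb S$ is proper.
\end{lemma}
\begin{proof}
Let $M\prec H(\theta)$ be countable and contain all the objects above, let $\delta=\delta_M$, and let $p\in\mathbb S\cap M$. Adding $M\cap H(\omega_2)$ to $\cN_p$ gives a condition $p^*$, since any set of branches from $M$ is closed for this model. Let $D\in M$ be dense open and let $q\leq p^*$ belong to $D$. We find $r\in D\cap M$ compatible with $q$.

Let $x$ be a branch, or a node of level at least $\delta$. Call $x$ \emph{tame} if $x\res\delta=\bar x\res\delta$ for some (necessarily unique) $\bar x\in[T]\cap M$, and \emph{wild} otherwise. Let $\mathcal X$ consist of the branches in $q^+$ and the nodes of level at least $\delta$ in $q^-$. Choose $\sigma<\delta$ such that:
\begin{itemize}
\item $\sigma$ exceeds every $\delta_N<\delta$ with $N\in\cN_q$, and every $\Lev(t)<\delta$ with $t$ in $q^-$;
\item if $x,y\in\mathcal X$ and $x\res\delta\neq y\res\delta$, then $x\res\sigma\neq y\res\sigma$.
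\end{itemize}
The following sets are finite subsets of $M$, and hence belong to $M$:
\begin{gather*}
F=\{\bar x\mid x\in\mathcal X\text{ is tame}\},\quad Z=\supp(q)\cap M,\quad L=\{k_\zeta(\sigma)\mid\zeta\in\supp(q)\setminus Z\},\\
E=\{\zeta\in\omega_2\cap M\mid k_\zeta(\sigma)\in L\text{ and }\zeta\in N\text{ for some }N\in\cN_q\text{ with }\delta_N<\delta\}.
\end{gather*}
Let $\mathcal A$ be the set of pairs $(r,\varepsilon)$, with $r\in D$ and $\sigma<\varepsilon<\omega_1$, such that:
\begin{itemize}
\item[(a)] $|r^-|=|q^-|$, and the interval $[\sigma,\varepsilon)$ contains no $\delta_N$ with $N\in\cN_r$ and no level of a node in $r^-$;
\item[(b)] for $\zeta\in Z$ and $n<\omega$, the sets $r^+(\zeta,n)$ and $q^+(\zeta,n)$ have the same intersection with $F$, and their members pass through the same set of nodes of level $\sigma$;
\item[(c)] every $\zeta\in\supp(r)\setminus Z$ satisfies $k_\zeta(\sigma)\in L$ and $\zeta\notin E$.
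\end{itemize}
This definition uses only a finite amount of data from $M$, so $\mathcal A\in M$. Moreover, $(q,\delta)\in\mathcal A$.

\begin{claim}\label{claim:bmr}
There is $(r,\varepsilon)\in\mathcal A\cap M$ such that $t\res\varepsilon\neq b\res\varepsilon$ for every node $t$ in $r^-$ of level at least $\varepsilon$ and every wild branch $b\in\mathcal X$.
\end{claim}
\begin{proof}
Since $(q,\delta)\in\mathcal A\in M$, the second coordinates of the members of $\mathcal A$ are unbounded in $\omega_1$. So there is an ultrafilter $\mathcal U\in M$ on $\mathcal A$ that contains $\{(r,\varepsilon)\mid\varepsilon>\gamma\}$ for all $\gamma<\omega_1$. By a function in $M$, list the nodes in $r^-$ as $t_1(r),\dots,t_m(r)$, where $m=|q^-|$. Put
\[c_i=\big\{s\in T\mid\{(r,\varepsilon)\mid s\leq_Tt_i(r)\}\in\mathcal U\big\}.\]
This is a chain that belongs to $M$, so it is either a branch in $M$ or bounded below level $\delta$. In both cases, for each wild $b\in\mathcal X$ there is $\gamma<\delta$ with $b(\gamma)\notin c_i$. Then
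\[\{(r,\varepsilon)\mid\varepsilon>\gamma\text{ and }b(\gamma)\nleq_Tt_i(r)\}\in\mathcal U\cap M.\]
Take $(r,\varepsilon)\in M$ in the intersection of these finitely many sets.
\end{proof}

Fix such a pair. Then $\sigma<\varepsilon<\delta$, and the models of $r$ are subsets of $M$. Let $\cN=\cN_q\cup\cN_r$. Given $\zeta$ and $n$, write $P=q^+(\zeta,n)$ and $P'=r^+(\zeta,n)$. We will find a set $Y\supseteq P\cup P'$ such that:
\begin{itemize}
\item $Y$ is $N$-closed for all $N\in\cN$ with $\zeta\in N$;
\item no node in $q^-(\zeta,n)\cup r^-(\zeta,n)$ lies on a member of $Y$.
\end{itemize}
This suffices: closing each section $P\cup P'$ as in Lemma \ref{lem:closure}, under the models of $\cN$ that contain $\zeta$, then turns the union of $q$ and $r$ into a condition. We may assume that $P\cup P'\neq\emptyset$.

\textbf{Case 1:} $\zeta\notin M$. Then $\zeta$ belongs neither to $\supp(r)$ nor to a model of $r$. Take $Y=P$.

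\textbf{Case 2:} $\zeta\in M\setminus Z$. Then $\zeta\in\supp(r)\setminus\supp(q)$. By (c), every $N\in\cN_q$ with $\zeta\in N$ has $\delta_N\geq\delta$. The models and nodes of $r$ have heights and levels below $\delta$. So we can take
\[Y=\{c\in[T]\mid c\res\delta=b\res\delta\text{ for some }b\in P'\}.\]

\textbf{Case 3:} $\zeta\in Z$. Take $Y=P\cup Y_1\cup Y_2$, where
\begin{align*}
Y_1&=\{c\in[T]\mid c\res\delta=b\res\delta\text{ for some }b\in P'\setminus P\},\\
Y_2&=\{c\in[T]\mid c\text{ is tame and }c\res\varepsilon=b\res\varepsilon\text{ for some wild }b\in P\}.
\end{align*}
If $b\in P$ is tame, then $\bar b\in P$ because $M\cap H(\omega_2)\in\cN_q$, and so $\bar b\in P'$ by (b). Using this and (b) again, we see that every $c\in Y$ has the following two properties.
\begin{itemize}
\item[(I)] $c$ agrees up to level $\sigma$ with a member of $P$ and with a member of $P'$.
\item[(II)] Either $c\res\delta=b\res\delta$ for some $b\in P'$, or $c\res\varepsilon=b\res\varepsilon$ for some wild $b\in P$.
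\end{itemize}

We check closure first. Let $\zeta\in N\in\cN$, and let $c\in Y$ and $c'\in[T]\cap N$ satisfy $c\res\delta_N=c'\res\delta_N$.
\begin{itemize}
\item If $\delta_N<\sigma$, then (I) shows that $c'\in P$ when $N\in\cN_q$, and $c'\in P'$ when $N\in\cN_r$.
\item If $N\in\cN_q$ and $\delta_N\geq\delta$, then each of $P$, $Y_1$ and $Y_2$ is $N$-closed.
\item Otherwise $N\in\cN_r$ and $\varepsilon\leq\delta_N<\delta$. Then $c'\in M$ is tame. The first alternative of (II) gives $c'\in P'$, and the second gives $c'\in Y_2$.
\end{itemize}

Now suppose that some $t\in q^-(\zeta,n)\cup r^-(\zeta,n)$ lies on some $c\in Y$.
\begin{itemize}
\item If $\Lev(t)<\sigma$, then (I) contradicts requirement (1) for $q$ or for $r$.
\item If $t\in r^-(\zeta,n)$ and $\varepsilon\leq\Lev(t)<\delta$, then (II) contradicts either requirement (1) for $r$ or Claim \ref{claim:bmr}.
\item Otherwise $t\in q^-(\zeta,n)$ and $\Lev(t)\geq\delta$. Then $c\notin P$. If $c\in Y_1$, then $t$ is tame and $\bar t\in F\cap(P'\setminus P)$, contrary to (b). If $c\in Y_2$, then $t$ is tame and $t\res\sigma=b\res\sigma$ for a wild $b\in P$. Since $t\res\delta\neq b\res\delta$, this contradicts the choice of $\sigma$.\qedhere
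\end{itemize}
\end{proof}

\subsection{The generic object}
Let $G\subseteq\mathbb S$ be generic, and define
\[U_{\zeta,n}=\{t\in T\mid t\in b\text{ for some }p\in G\text{ and }b\in p^+(\zeta,n)\}.\]
These sets are downward closed. If $t\in p^-(\zeta,n)$, then $p$ forces $t\notin\dot U_{\zeta,n}$. Given $p$, $\zeta$ and $b\in[T]$, we can choose $n$ that does not occur in $p$ and put the closure of $\{b\}$ from Lemma \ref{lem:closure} into $p^+(\zeta,n)$. Hence $T=\bigcup_nU_{\zeta,n}$ for every $\zeta$. It follows that
\begin{equation}\label{eq:cover}
\parbox{0.8\textwidth}{in any outer model of $V[G]$ with the same $\omega_1$, for every $\zeta$, each branch of $T$ is contained in $U_{\zeta,n}$ for some $n$.}
\end{equation}

Call a non-empty downward closed set $R\subseteq T$ \emph{perfect} if each of its nodes has two incomparable extensions in $R$. For any finite set of branches, a perfect set has a node on none of them, since we can leave the branches one at a time. If a condition $q$ in some forcing forces that $\dot c$ is a new branch, then
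\[R_q=\{t\in T\mid\text{some }q'\leq q\text{ forces }t\in\dot c\}\]
is perfect. Indeed, if $q'\leq q$ forces $t\in\dot c$ and the nodes of $R_q$ above $t$ form a chain, then $q'$ determines $\dot c$.

\begin{lemma}\label{lem:perfect}
In $V[G]$, a perfect set is contained in $U_{\zeta,n}$ for at most $\aleph_1$ pairs $(\zeta,n)$.
\end{lemma}
\begin{proof}
Otherwise there are a name $\dot R$, some $n<\omega$, a set $I\subseteq\omega_2$ of size $\aleph_2$, and conditions $p_\zeta$ for $\zeta\in I$, such that $p_\zeta$ forces that $\dot R$ is a perfect subset of $\dot U_{\zeta,n}$. Choose $q_\zeta\leq p_\zeta$ and a node $t_\zeta$ on no branch in $p_\zeta^+(\zeta,n)$ such that $q_\zeta\Vdash t_\zeta\in\dot R$. We may assume that $t_\zeta=t$ for all $\zeta\in I$.

Let $\zeta,\eta$ be given by Lemma \ref{lem:cc}. Define $s$ as follows. Its set of models is $\cN_{p_\zeta}\cup\cN_{q_\eta}$. At coordinates other than $\zeta$ it is the union of $q_\zeta$ and $q_\eta$. At coordinate $\zeta$ it is $p_\zeta$, with $t$ added to the negative section $(\zeta,n)$. No model of $q_\eta$ contains $\zeta$, so $s$ is a condition. It extends $p_\zeta$, and it extends $q_\eta$ because $\zeta\notin\supp(q_\eta)$. So $s$ forces both $t\in\dot R\subseteq\dot U_{\zeta,n}$ and $t\notin\dot U_{\zeta,n}$, a contradiction.
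\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zfc}]
We have seen that $\mathbb S$ is proper and $\aleph_2$-c.c.

(1) In $V[G]$, let $\mathbb Q$ have size at most $\aleph_1$ and force that $\dot c$ is a new branch. By Lemma \ref{lem:perfect} there is $\zeta$ such that $R_q\nsubseteq U_{\zeta,n}$ for all $q\in\mathbb Q$ and $n<\omega$. So no condition forces $\dot c\subseteq U_{\zeta,n}$ for any $n$. By \eqref{eq:cover}, $\mathbb Q$ collapses $\omega_1$.

(2) In $V$, let $\mathbb Q$ force that $\dot c$ is a new branch. If $\omega_1$ survives in some extension by $\mathbb S\times\mathbb Q$, then by \eqref{eq:cover} some $(p,q)$ forces $\dot c\subseteq\dot U_{0,n}$ for some $n$. Choose $t\in R_q$ on no branch in $p^+(0,n)$. Add $t$ to $p^-(0,n)$, and extend $q$ to force $t\in\dot c$. The resulting condition forces $t\in\dot c\setminus\dot U_{0,n}$, a contradiction.
\end{proof}

\section{Open Questions}\label{sec:open}

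The forcing that adds a branch in Theorem \ref{thm:unsealable} preserves stationary subsets of $\omega_1$, but we do not know whether it is proper. This leaves room between Theorems \ref{thm:unsealable} and \ref{thm:zfc}.

\begin{question}
Does $\ZFC$ prove that for every Kurepa tree there is a cardinal preserving extension in which no proper forcing adds a branch to it?
\end{question}

The second step of the sealing poset adds reals, and $\CH$ fails in the model of Theorem \ref{thm:all}.

\begin{question}
Is it consistent with $\CH$ that there are Kurepa trees and all of them are sealed?
\end{question}

\end{document}
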